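\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Parameter counts for quantum circuits]{The parameter counts for quantum circuits are attained on open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Counting parameters shows that almost every unitary on $n$ qubits needs at least $\lceil(4^n-3n-1)/4\rceil$ CNOT gates, and at least $(4^n-3n-1)/9$ arbitrary two-qubit gates. We prove that, for all sufficiently large $n$, each of these numbers is the exact cost on a nonempty open set of unitaries. The circuits have explicit nearest-neighbor layouts on a ring. More generally, we determine the dimension of the set of unitaries that can be built from any given number of gates.
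\end{abstract}

\section{Introduction}

A basic problem of quantum computation is to write a unitary operator as a product of as few entangling gates as possible. Let $G=PU(2^n)$, a group of dimension $N:=4^n-1$, and let $K\subseteq G$ be the subgroup of tensor products of one-qubit gates. A \emph{layout} is a sequence of $R$ pairs of qubits. A circuit with this layout is a product
\begin{equation}\label{circuit}
k_0\,g_1\,k_1\,g_2\cdots g_R\,k_R,\qquad k_j\in K,
\end{equation}
where $g_j$ acts on the $j$-th pair. Either every $g_j$ is a CNOT gate, or the $g_j$ are arbitrary two-qubit gates. The products \eqref{circuit} form a compact semialgebraic subset of $G$. What is its dimension, and for which $R$ can it first contain an open set?

The dimension is at most $3n+4R$ for CNOT gates and at most $3n+9R$ for two-qubit gates. So an open set requires at least
$$R_n:=\Big\lceil\frac{4^n-3n-1}{4}\Big\rceil\qquad\text{or}\qquad R_n':=\frac{4^n-3n-1}{9}$$
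gates respectively. The first bound is due to Shende, Markov and Bullock \cite{SMB}, and the second appears in Barenco et al.\ \cite{Ba}. For $n=2$ the first is sharp \cite{SMB,VD}. For general $n$, the decompositions in \cite{SBM} and \cite{KA} use about $\frac{23}{48}4^n$ and $\frac{22}{48}4^n$ CNOT gates. Numerical work on a few qubits \cite{MS,RZ,GM} suggests that $R_n$ is the true value. Wierichs, Kottmann and Killoran \cite{WKK} propose brick wall layouts with the optimal count and check in small cases that their differentials have full rank. Cha and Lee \cite{CL} give full rank witnesses for six two-qubit gates on three qubits. For general $n$, Haferkamp et al.\ \cite{HFKEY} and Li \cite{Li} prove that the dimension grows linearly in $R$, at a rate below the parameter count by a factor that grows with $n$.

In this paper we answer both questions, with no error term, for all large $n$. Our layouts come from the following sequence.

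\begin{definition}\label{helix}
Label the qubits by the vertices of the cycle $\mathbb{Z}/n$. Let $h=(n-1)/2$, $n/2-1$ or $n/2-2$ according as $n$ is odd, divisible by $4$, or twice an odd number. Then $h$ is prime to $n$, and we let $q$ be its inverse modulo $n$. The \textbf{helix} is the sequence of edges
$$e_j:=(qj,\,qj+1),\qquad j=1,2,3,\ldots$$
\end{definition}

For odd $n$ this is, up to a symmetry of the cycle, the brick wall $(1,2),(3,4),\ldots,(n,1),(2,3),\ldots$

\subsection{Circuits of CNOT gates}
Let $p$ be the least positive integer that does not divide $n$. Fix $c\in\{0,1\}$, take $e_1,\ldots,e_\ell$, and use $e_j$ twice in succession whenever $j\equiv c\pmod p$. We call this layout a \emph{doubled helix}. It can have any length $R$: if $R=(p+1)M-1$, take $c=1$ and $\ell=pM-1$, and otherwise take $c=0$.

\begin{thm}\label{Thm1}
For all sufficiently large $n$ and all $R\leq R_n$, the CNOT circuits on a doubled helix of length $R$ form a set of dimension
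$$\min\{3n+4R,\ 4^n-1\}.$$
\end{thm}

The proof studies the tangent space of the set of circuits. The parameters come four at a time, so one cannot simply add independent tangent vectors one by one. We degenerate the circuit to a point where the limiting tangent space is not unique. At such a point we may keep any three of four given vectors at each doubled gate. Rado's theorem converts the existence of a good choice into one rank inequality for each set of doubled gates. Each inequality is an open condition on the same connected parameter space, so it can be checked at a point of its own. We prove the inequalities first with a small error, and then remove the error by translating along the helix.

\subsection{Circuits of two-qubit gates}
For arbitrary two-qubit gates no doubling is needed.

\begin{thm}\label{Thm2}
For all sufficiently large $n$ and all $R$, the circuits of two-qubit gates with layout $e_1,\ldots,e_R$ form a set of dimension
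$$\min\{3n+9R,\ 4^n-1\}.$$
\end{thm}

There are finitely many layouts with fewer than $R_n$ CNOT gates, or fewer than $R'_n$ two-qubit gates, and each gives a compact set of dimension less than $N$. This yields the following corollary.

\begin{cor}\label{Cor}
Let $n$ be sufficiently large, and allow gates between any two qubits. There is a nonempty open subset of $G$ on which the minimal number of CNOT gates is exactly $R_n$. There is also one on which the minimal number of two-qubit gates is exactly $R_n'$.
\end{cor}

Thus neither lower bound can be raised by a single gate as a statement about almost all unitaries. We do not prove that \emph{every} unitary has a circuit of this size. The threshold for $n$ is effective but large, and we have not computed it.

\section{Preliminaries on quantum circuits}

Throughout, $n$ is sufficiently large and implied constants are absolute. Let $\g$ be the space of traceless Hermitian operators on $n$ qubits, with inner product $\langle P,Q\rangle=2^{-n}\operatorname{tr}(PQ)$. For $u\in G$ write $u\cdot P:=uPu^{-1}$. We identify $P\in\g$ with the tangent vector of the curve $e^{\ii tP}u$ at $u$. The subspace $\kk\subseteq\g$ of sums of one-qubit operators is the tangent space of $K$. The dimension of the set of products \eqref{circuit} is the maximal rank of the differential of the product map.

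A CNOT gate is conjugate under $K$ to the controlled-$Z$ gate $C_e$ on the same pair $e$. So we work with $C_e$.

\subsection{\textit{Pauli and Clifford operators}}
A \emph{Pauli operator} is a tensor product of the matrices $1,X,Y,Z$ other than the identity. Its \emph{support} is the set of qubits on which its factor is not $1$, and its \emph{weight} is the size of the support. The $N$ Pauli operators form an orthonormal basis of $\g$. On consecutive qubits we abbreviate $X\otimes Z$ to $XZ$, and so on.

The Clifford group is the finite subgroup of $G$ that permutes the Pauli operators up to sign. It acts on them through $Sp(2n,\mathbb{F}_2)$. By Witt's theorem the action is transitive, and there are two orbits on ordered pairs of distinct Pauli operators: the commuting pairs and the anticommuting pairs. Every Clifford operator on $m$ qubits is a product of $O(m^2)$ one-qubit and CNOT gates \cite{AG}.

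\subsection{\textit{Settings of the helix}}
The edge $e_j=(x,x+1)$ recurs every $n$ steps. Its neighbors are
\begin{equation}\label{neighbors}
e_{j+h}=(x+1,x+2),\qquad e_{j+n-h}=(x-1,x),\qquad n/3\leq h<n/2.
\end{equation}
A \emph{setting} of an interval of gates $s+1,\ldots,s'$ is a tuple $(k_s,\ldots,k_{s'})$ of elements of $K$. Its \emph{product} is $k_sC_{e_{s+1}}k_{s+1}\cdots C_{e_{s'}}k_{s'}$. Settings of adjacent intervals are joined by multiplying the two elements at the common end.

\begin{lemma}\label{program}
There is an absolute constant $c_0$ with the following property. Cut the cycle into arcs of at most $m$ qubits, and let $U$ be a tensor product of Clifford operators on the arcs. Then every interval of $c_0nm^3$ gates has a setting with product $U$.
\end{lemma}

\begin{proof}
Using swaps, we can write $U$ as a product of elements of $K$ and $O(m^3)$ layers $\prod_{e\in E}C_e$, where $E$ is a set of disjoint edges. We may pad with empty layers. So it suffices to realize one layer with $2n$ consecutive gates.

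Let $e=(x,x+1)\in E$. The four gates that touch $x$ alternate between $e$ and $(x-1,x)$, so either the first or the last of them is on $e$. Conjugate that gate by the Hadamard gate on $x$. Do this for every $e\in E$ and insert no other one-qubit gates.

The left endpoints of the edges in $E$ are pairwise nonadjacent, and all gates act diagonally on the remaining qubits. The gates that touch no left endpoint therefore cancel in pairs. If the qubits $x-1,x+1$ have values $a,b\in\{0,1\}$, then $x$ is acted on by the matrix product $Z^aZ^bZ^aX^b$ or $X^bZ^aZ^bZ^a$. This equals $(\pm\ii Y)^b$, and the resulting gate on $e$ is $C_e$ up to one-qubit gates on both sides.
\end{proof}

\subsection{\textit{Independent transversals}}
We use the defect form of Rado's theorem \cite{Ra}; see \cite[Section 11.2]{Ox}.

\begin{prop}\label{Rado}
Let $S_1,\ldots,S_m$ be finite sets of vectors. The largest size of a linearly independent family with at most one member chosen from each $S_i$ is
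$$\min_{I\subseteq\{1,\ldots,m\}}\Big(\dim\operatorname{span}\bigcup_{i\in I}S_i+m-|I|\Big).$$
\end{prop}

\section{Tangent spaces of circuits}

For $\bk=(k_0,k_1,\ldots)$ put
$$v_j:=k_0C_{e_1}k_1\cdots C_{e_{j-1}}k_{j-1}.$$
For an edge $e$, let $A_e$ be the span of $XZ,YZ,ZX,ZY$ on $e$, and let $W_e$ be the span of all nine Pauli operators with support $e$. Since $\kk+C_e\cdot\kk=\kk+A_e$, induction gives
\begin{equation}\label{tangent}
\sum_{j=1}^{\ell+1}v_j\cdot\kk=\kk+\sum_{j=1}^{\ell}v_j\cdot A_{e_j}.
\end{equation}
This is the image of the differential for a circuit of controlled-$Z$ gates. For arbitrary two-qubit gates the image is given by the right side with $W_{e_j}$ in place of $A_{e_j}$, and with $v_j$ the product of the factors before $g_j$. These formulas hold for every layout and give the upper bounds $3n+4R$ and $3n+9R$.

We treat the two theorems together. In each case we define a set of \emph{marked} indices, a space $B_j$ and a number $b_j$ for every $j$, and a list $F_j$ of $f$ vectors for every marked $j$.

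\smallskip
\emph{Case I (Theorem \ref{Thm1}).} The index $j$ is marked if $j\equiv c\pmod p$, and $f=4$. If $j$ is unmarked, let $B_j=v_j\cdot A_{e_j}$ and $b_j=4$. If $j$ is marked, let $b_j=5$ and
$$B_j=v_j\cdot(A_{e_j}+\mathbb{R}\,ZZ),\qquad F_j=v_j\cdot\{XX,XY,YX,YY\},$$
with all operators on $e_j$. Since $\operatorname{lcm}(1,\ldots,p-1)$ divides $n$, we have $p=O(\log n)$.

\smallskip
\emph{Case II (Theorem \ref{Thm2}).} The index $j$ is marked if $j>n$, and we put $p=1$ and $f=2$. Let $B_j=v_j\cdot W_{e_j}$. Let $b_j=9$ for $j\leq n$ and $b_j=8$ for $j>n$.

Suppose $j>n$ and $e_j=(x,x+1)$. By \eqref{neighbors}, the only gates strictly between $j-n$ and $j$ that touch $e_j$ are
$$j':=j-n+h\ \text{ on }(x+1,x+2),\qquad j'':=j-h\ \text{ on }(x-1,x),$$
and $j'<j''$. Put $\beta_j=v_{j'}\cdot Z_{x+1}$ and define
$$P_j=(v_{j''}\cdot Z_x)\,\beta_j,\qquad F_j=\{(v_{j''}\cdot Q)\,\beta_j\ :\ Q=XX,\,XY\text{ on }e_{j''}\}.$$
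A controlled-$Z$ gate commutes with $Z$ on either qubit. Hence
\begin{equation}\label{stall}
P_j^{(m)}:=v_m^{-1}\cdot P_j\in W_{e_j}\qquad\text{for } j-n<m\leq j.
\end{equation}
Taking $m=j$ gives $P_j\in B_j$. Taking $m=j-n+1$ gives $P_j\in B_{j-n}+v_{j-n}\cdot\kk$.

\begin{definition}
For a set $J$ of marked indices in $\{1,\ldots,\ell\}$, let
$$T(\ell,J):=\kk+\sum_{j\leq\ell}B_j+\sum_{j\in J}\operatorname{span}F_j,\qquad d(\ell,J):=3n+\sum_{j\leq\ell}b_j+f|J|.$$
Let $r(\ell,J)$ be the maximum of $\dim T(\ell,J)$ over all $\bk$.
\end{definition}

The space $T(\ell,J)$ is spanned by analytic functions on the connected manifold $K^\ell$. So the maximum is attained on a dense open set, and any finite number of these maxima are attained at a common \emph{generic} $\bk$. In both cases
\begin{equation}\label{increment}
\dim T(j,\emptyset)-\dim T(j-1,\emptyset)\leq b_j.
\end{equation}
In Case II this holds because $0\neq P_j\in B_j\cap T(j-1,\emptyset)$ for $j>n$, by \eqref{tangent} and \eqref{stall}.

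Let $\Sigma_\ell$ be the set of circuits in Theorem \ref{Thm1} or Theorem \ref{Thm2} whose layout is formed from $e_1,\ldots,e_\ell$.

\begin{prop}\label{degenerate}
Fix $\bk$, and choose $f-1$ vectors from $F_j$ for each marked $j\leq\ell$. Then $\dim\Sigma_\ell$ is at least the dimension of the span of $T(\ell,\emptyset)$ and the chosen vectors.
\end{prop}

\begin{proof}
We give a one-parameter family of circuits along which all these vectors are limits of vectors in the image of the differential. This suffices, since linear independence is an open condition.

\emph{Case I.} Let $j$ be marked and let $v_j\cdot(a\otimes b)$ be the omitted vector, where $\{a,a'\}=\{b,b'\}=\{X,Y\}$. The standard identity
$$C_e\,(e^{\ii sX}\otimes e^{\ii tX})\,C_e=\exp\big(\ii(s\,XZ+t\,ZX)\big)$$
(compare \cite{SMB,VD}) shows, after a conjugation by $K$, that a doubled gate realizes the family
$$w(s,t)=\exp\big(\ii(s\,Z\otimes Z+t\,a'\otimes b')\big).$$
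For $w=w(\pi/4,t)$ we compute
\begin{align*}
w\cdot(Z\otimes1)&=\cos(2t)\,Z\otimes1\pm\sin(2t)\,a\otimes b',\\
w\cdot(a'\otimes1)&=\pm a\otimes Z,\\
w\cdot(a\otimes1)&=\pm\cos(2t)\,a'\otimes Z\pm\sin(2t)\,1\otimes b,
\end{align*}
and similarly on the second qubit. Varying $s$ and $t$ gives $Z\otimes Z$ and $a'\otimes b'$. So for $0<t<\pi/4$, the variations of this gate and of the adjacent elements of $K$ span $\kk$ and all Pauli operators with support $e$ except $a\otimes b$.

Now $C_e=w(\pi/4,0)k$ for some $k\in K$. Replace each marked $C_{e_j}$ by the corresponding $w(\pi/4,t)k$ and let $t\to0$. The partial products converge to the $v_j$, which proves the claim.

\emph{Case II.} For marked $j\leq\ell$, let $(v_{j''}\cdot Q)\beta_j$ be the chosen vector, and let $Q_{j''}$ be the member of $\{XX,XY\}$ other than $Q$. Then $\ii[Q_{j''},Z_x]=\pm2Q$. Put $Q_m=0$ for all remaining $m$. Use the gates
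$$g_m=e^{\ii\theta_mQ_m}C_{e_m},\qquad\theta_m=t^{\ell+1-m},$$
and let $v_m(t)$ be the resulting partial products.

The image of the differential contains $v_m(t)\cdot(\kk+W_{e_m})$ for $m\leq\ell$. By \eqref{stall} it contains both $v_j(t)\cdot P_j^{(j)}$ and $v_{j-n+1}(t)\cdot P_j^{(j-n+1)}$. Their difference telescopes to
$$\sum_{j-n<m<j}v_m(t)\cdot\Big(e^{\ii\theta_mQ_m}\cdot P_j^{(m)}-P_j^{(m)}\Big).$$
Only the terms $m=j'$ and $m=j''$ can be nonzero, and $\theta_{j'}/\theta_{j''}\to0$ as $t\to0$. After division by $\theta_{j''}$, the difference tends to $\pm2(v_{j''}\cdot Q)\beta_j$.
\end{proof}

The next proposition is the system of inequalities that Rado's theorem requires. It is proved in Section \ref{ranks}. Put $\gamma:=1/(10p)$.

\begin{prop}\label{exact}
If $d(\ell,\emptyset)\leq(1-\gamma)N$, then for every set $J$ of marked indices in $\{1,\ldots,\ell\}$,
$$r(\ell,J)\geq\min\{N,\ d(\ell,\emptyset)+(f-1)|J|\}.$$
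\end{prop}

\subsection*{Proof of Theorems \ref{Thm1} and \ref{Thm2}:}
In Theorem \ref{Thm2} we may assume $R\leq R'_n$, because further gates can be set to the identity. Let $M$ be the number of marked indices $j\leq\ell$, and put $D=d(\ell,\emptyset)+(f-1)M$.

In Case I we have $R=\ell+M$, $D=3n+4R$ and $M\geq R/(p+1)-1$. Since $R\leq R_n$,
$$d(\ell,\emptyset)\leq N-\frac{3N}{4p+4}+O(n).$$
In Case II we have $R=\ell$, $D=3n+9R$ and $d(\ell,\emptyset)\leq\frac89N+O(n)$. So Proposition \ref{exact} applies in both cases.

Choose $\bk$ generic for all $J$ at once. Apply Proposition \ref{Rado} in $\g/T(\ell,\emptyset)$, listing each $F_j$ exactly $f-1$ times. We can then choose $f-1$ vectors from each $F_j$ which, together with $T(\ell,\emptyset)$, span a space of dimension at least
$$\min_J\big(r(\ell,J)+(f-1)(M-|J|)\big)\geq\min\{N,D\}.$$
Proposition \ref{degenerate} gives $\dim\Sigma_\ell\geq\min\{N,D\}$, which matches the upper bound. \hfill$\Box$

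\section{Rank inequalities}\label{ranks}

The goal of this section is to prove Proposition \ref{exact}. We first prove it with an error of $\delta N$. The parameters are
$$\delta:=n^{-1/2},\qquad\eta:=n^{-6},\qquad\kappa:=\lceil(\log n)^2\rceil.$$
As in \cite{HFKEY}, we start from Clifford circuits, where the tangent vectors are Pauli operators.

A \emph{run} is an interval of at most $n\lfloor n/10\rfloor$ gates, with the setting that conjugates each $C_{(x,x+1)}$ by the Hadamard gate on $x+1$. Every gate then becomes a CNOT with control $x$ and target $x+1$. Up to sign it fixes $Z1$, $1X$ and $ZX$, and exchanges
\begin{gather*}
X1\leftrightarrow XX,\quad Y1\leftrightarrow YX,\quad 1Z\leftrightarrow ZZ,\quad 1Y\leftrightarrow ZY,\\
XZ\leftrightarrow YY,\quad XY\leftrightarrow YZ.
\end{gather*}
A Pauli operator $P$ \emph{placed} at some moment of the run stands for $u\cdot P$, where $u$ is the product of the CNOT gates before that moment.

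\begin{lemma}\label{run}
In a run, consider the following entries:
\begin{enumerate}
\item[(a)] the Pauli operators of weight one, placed at the start;
\item[(b)] for each gate $j$, the nine Pauli operators with support $e_j$, placed just before it;
\item[(c)] for each gate, on $(y,y+1)$ say, the operators $YYZ$ and $YZZ$ on $(y,y+1,y+2)$, placed just after it.
\end{enumerate}
Two different entries stand for the same operator up to sign only if they are $YY$ at a gate $i$ and $XZ$ at the gate $i+n$.
\end{lemma}

\begin{proof}
Two entries agree exactly when the earlier one, conjugated successively by the gates between them, becomes the later one. So we follow each entry forward in time. By \eqref{neighbors}, the support spreads by at most $3\lfloor n/10\rfloor+1$ sites in each direction. It therefore stays in a proper arc, and has a leftmost and a rightmost point.

Let $e_i=(x,x+1)$. Call an operator \emph{right-moving} after gate $i$ if its rightmost point is $x+1$, with letter $X$ or $Y$. This point and letter persist until gate $i+h$, after which the operator is right-moving again. It does not match an entry (b) at a gate $j$ with $i<j\leq i+h$, since that would force $e_j=e_i$. By induction it matches no later entry (b). It matches no entry (c), whose rightmost letter is $Z$.

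Call an operator \emph{left-moving} after gate $i$ if its leftmost point is $x$, with letter $Z$ or $Y$. This point and letter persist until gate $i+n-h$, after which the operator is left-moving with leftmost letter $Z$. As before, it matches no later entry (b). It does not match an entry (c) at a gate $j$ with $i<j<i+n-h$, since that would force $e_j=e_i$. Afterwards its leftmost letter is $Z$, so it matches no later entry (c).

The entries (c) are left-moving. Now take an entry (a) or (b), and let $i$ be the first gate that acts on its support. After gate $i$ it is supported in $e_i$. If it is neither right-moving nor left-moving, then it is $X1$, $1Z$ or $XZ$. These commute with the CNOT gates on the neighboring edges, so they do not change before gate $i+n$. The only match in this period is $XZ$ at gate $i+n$, which comes from $YY$ at gate $i$. After gate $i+n$ the operator is $XX$, $ZZ$ or $YY$, and each of these is right-moving or left-moving.
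\end{proof}

Fix a set $J$ of marked indices. Put $d_j=b_j+f$ for $j\in J$ and $d_j=b_j$ otherwise, so that $4\leq d_j\leq10$.

\begin{lemma}\label{long}
Every interval $I$ of $n^6$ gates has a setting, and a set $\mathcal{W}$ of Pauli operators, such that
$$\sum_{j\in I}d_j-O(\kappa^3n^5)\leq|\mathcal{W}|\leq10n^6$$
and the following holds. If the gates before $I$ have any setting, with product $u$, then
$$u\cdot\mathcal{W}\subseteq\sum_{j\in I}B_j+\sum_{j\in I\cap J}\operatorname{span}F_j.$$
\end{lemma}

\begin{proof}
First consider a gate $j$ of a run that is not among the first $n$ gates of the run. We attach to it $d_j$ entries of Lemma \ref{run}.

In Case I, the operators defining $B_j$ and $F_j$ are entries (b) at gate $j$. For unmarked $j$ they are $XX,YX,ZZ,ZY$. A coincidence would need both $i$ and $i+n$ to be marked, which is impossible because $p\nmid n$. In Case II we take the eight entries (b) other than $XZ$. The members of $F_j$ are $XZZ$ and $XYZ$ placed just before gate $j''$, and these are the entries (c) of that gate. So in both cases the operators attached to the gates of one run are distinct.

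Cut the cycle into arcs of between $\kappa$ and $2\kappa$ qubits. Fill $I$ alternately with runs of maximal length and with \emph{separators} of $c_0n(2\kappa)^3$ gates. By Lemma \ref{program}, we can make the product of each separator a tensor product of uniformly random Clifford operators on the arcs, with all choices independent.

Take two operators attached to different runs, and condition on all separators except one that lies between them. Let $U$ be its product. The two operators agree up to sign only if $U\cdot P=\pm Q$ for certain fixed Pauli operators $P,Q$. Since $P$ is nontrivial on some arc, this has probability at most $1/(4^\kappa-1)$. There are at most $100n^{12}$ pairs, so for some choice all attached operators are distinct. Let $\mathcal{W}$ be the set of these operators, ignoring signs.

There are $O(n^4)$ runs and separators. Hence only $O(\kappa^3n^5)$ gates have no operators attached.
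\end{proof}

The next lemma moves such a set away from any subspace that is not almost all of $\g$. It uses the idea, familiar from \cite{HMHEGR}, that a few non-Clifford gates between random Clifford operators reduce fluctuations.

\begin{lemma}\label{scramble}
Let $T\subseteq\g$ have codimension at least $\eta N$, and let $P_1,\ldots,P_w$ be distinct Pauli operators with $w\leq10n^6$. There are Clifford operators $U,U'$ and $k\in K$ such that the vectors $UkU'\cdot P_a$ are linearly independent modulo $T$.
\end{lemma}

\begin{proof}
Choose $U'$ so that each $U'\cdot P_a$ has at least $\kappa/4$ letters $X$ or $Y$ on the first $\kappa$ qubits, and so that these operators are distinct on the other $n-\kappa$ qubits. By transitivity and Hoeffding's inequality, a uniformly random $U'$ fails with probability at most $we^{-\kappa/8}+w^24^\kappa/N<1$.

Let $k$ act as $e^{\ii\pi Z/8}$ on each of the first $\kappa$ qubits. Then
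$$x_a:=kU'\cdot P_a=\sum_{Q\in\mathcal{Q}_a}c_QQ,\qquad c_Q^2=1/|\mathcal{Q}_a|,$$
where the $\mathcal{Q}_a$ are disjoint sets of Pauli operators with $2^{\kappa/4}\leq|\mathcal{Q}_a|\leq2^\kappa$.

Let $\Pi$ be the orthogonal projection onto $T^\perp$, and put $\lambda=\operatorname{tr}(\Pi)/N\geq\eta$. The function $\phi(Q)=\langle\Pi Q,Q\rangle-\lambda$ on Pauli operators has mean zero, and $|\phi|\leq1$. Let $U$ be a uniformly random Clifford operator and let $Q\neq Q'$. The orbit of $(Q,Q')$ has at least $N(N-3)/2\geq N^2/3$ elements, and the squares of the matrix entries of $\Pi$ sum to at most $N$. Hence
\begin{equation}\label{offdiag}
\mathbb{E}\,\langle\Pi(U\cdot Q),U\cdot Q'\rangle^2\leq3/N.
\end{equation}

Let $\chi(Q,Q')=\pm1$ be the commutation sign. This is a submatrix of the character table of $\mathbb{F}_2^{2n}$, so its norm is at most $2^n$. The two orbits on pairs have indicator functions $(1-\chi)/2$ and $(1+\chi)/2-\mathbf{1}_{Q=Q'}$. Since $\sum\phi=0$, the sum of $\phi(Q)\phi(Q')$ over either orbit is at most $2^nN$ in absolute value. Hence
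\begin{equation}\label{covariance}
\big|\mathbb{E}\,\phi(U\cdot Q)\phi(U\cdot Q')\big|\leq3\cdot2^n/N.
\end{equation}

Consider the Gram matrix $\Gamma_{ab}=\langle\Pi(U\cdot x_a),U\cdot x_b\rangle$, and expand an entry of $\Gamma-\lambda I$ over pairs $(Q,Q')$. By \eqref{offdiag}, the terms with $Q\neq Q'$ have a sum of $L^2$ norm at most $2^\kappa\sqrt{3/N}$. The remaining part occurs only for $a=b$ and equals $\sum c_Q^2\phi(U\cdot Q)$. By \eqref{covariance}, its second moment is at most $2^{-\kappa/4}+3\cdot2^n/N$. Therefore
$$\mathbb{E}\sum_{a,b}(\Gamma-\lambda I)_{ab}^2=O(w^22^{-\kappa/4})<\eta^2\leq\lambda^2.$$
So $\Gamma$ is invertible for some $U$.
\end{proof}

\begin{prop}\label{approx}
For all $\ell$ and $J$ the following are true:
\begin{enumerate}
\item[(i)] $r(\ell,J)\geq\min\{d(\ell,J),N\}-\delta N$.
\item[(ii)] If $d(\ell,J)\geq(1+\delta)N$, then $r(\ell,J)=N$.
\end{enumerate}
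\end{prop}

\begin{proof}
We choose a setting block by block. A block consists of $2c_0n^4$ gates followed by an interval of $n^6$ gates. Suppose that the first $s$ gates have been set, with product $u$. Let $T=T(s,J\cap\{1,\ldots,s\})$, and suppose that $T$ has codimension at least $\eta N$.

Set the last $n^6$ gates of the next block as in Lemma \ref{long}. Apply Lemma \ref{scramble} to $u^{-1}\cdot T$ and $\mathcal{W}$. By Lemma \ref{program}, we can set the first $2c_0n^4$ gates so that their product is $UkU'$. The block then raises the dimension by at least
$$|\mathcal{W}|\geq\sum d_j-O(\kappa^3n^5)\geq(1-\delta/4)\sum d_j,$$
where the sums run over the block. Continue until the codimension is below $\eta N$ or no complete block remains. This gives
$$r(\ell,J)\geq\min\{(1-\eta)N,\ (1-\delta/4)\,d(\ell,J)-O(n^6)\},$$
which proves (i).

For (ii), the codimension falls below $\eta N$ before the sum of the $d_j$ used exceeds $(1+\delta/2)N$. At least $\delta N/21$ gates then remain. If the current space $T$ is not $\g$, choose a Pauli operator $Q$ with $u\cdot Q\notin T$. With $c_0n^4$ further gates we can arrange that $v_j\cdot XZ=\pm u\cdot Q$ at the following gate $j$. This vector lies in $B_j$. So every $c_0n^4+1$ gates raise the dimension by at least one. Since $\eta N(c_0n^4+1)<\delta N/21$, we reach $\g$.
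\end{proof}

To remove the error in (i), we use the symmetry of the helix.

\begin{lemma}\label{shift}
Let $s\geq0$ be a multiple of $p$ and let $\bk$ be generic. Then:
\begin{enumerate}
\item[(i)] $r(s+j,\emptyset)-r(s+j-1,\emptyset)\leq r(j,\emptyset)-r(j-1,\emptyset)$.
\item[(ii)] For a set $J$ of marked indices in $\{1,\ldots,\ell\}$, the span of $\bigcup_{j\in J}F_{s+j}$ has dimension at most $r(\ell,J)-r(\ell,\emptyset)$ modulo $T(s+\ell,\emptyset)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $s>0$. Let $\sigma\in G$ rotate the cycle by $qs$, so that it carries $e_j$ to $e_{s+j}$. Put $k'_m=\sigma^{-1}k_{s+m}\sigma$ and $u=v_sC_{e_s}\sigma$. Then $v_{s+j}(\bk)=u\,v_j(\bk')\,\sigma^{-1}$. Hence
$$B_{s+j}(\bk)=u\cdot B_j(\bk'),\qquad F_{s+j}(\bk)=u\cdot F_j(\bk'),$$
the latter for marked $j$. Also $u\cdot\kk\subseteq T(s,\emptyset)$ by \eqref{tangent}. So $u$ carries the space $T(j,\emptyset)$ for $\bk'$ into the space $T(s+j,\emptyset)$ for $\bk$. Both claims follow, since $\bk'$ is generic when $\bk$ is.
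\end{proof}

\subsection*{Proof of Proposition \ref{exact}:}
Put $t=\lceil48\delta N\rceil$ and $\ell^*=\ell+pt$. Since $p^2\delta\to0$, we have $\gamma\geq8\delta$ and
\begin{equation}\label{room}
d(\ell^*,\emptyset)+12\delta N\leq(1-\gamma)N+9pt+12\delta N\leq N.
\end{equation}

\emph{The case $J=\emptyset$.} Suppose that $r(j,\emptyset)<d(j,\emptyset)$ for some $j\leq\ell$, and take $j$ minimal. Lemma \ref{run}, applied to the first $n$ gates, shows that $j>n$. Hence $b_{j+s}=b_j$ whenever $p\mid s$. By minimality, $r(j,\emptyset)-r(j-1,\emptyset)<b_j$. By Lemma \ref{shift}(i), the same strict inequality holds at $j+p,\ldots,j+pt$. With \eqref{increment} this gives
$$r(\ell^*,\emptyset)<d(\ell^*,\emptyset)-t.$$
This contradicts Proposition \ref{approx}(i) and \eqref{room}. Thus $r(\ell,\emptyset)=d(\ell,\emptyset)$.

\emph{The case $|J|\geq\delta N$.} By Proposition \ref{approx}(ii), we may assume that $d(\ell,J)<(1+\delta)N$. Then
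\begin{align*}
d(\ell,\emptyset)+(f-1)|J|&=\tfrac1f\,d(\ell,\emptyset)+\big(1-\tfrac1f\big)\,d(\ell,J)\\
&\leq N-\gamma N/4+\delta N\leq N-\delta N.
\end{align*}
The left side also equals $d(\ell,J)-|J|$, which is at most $d(\ell,J)-\delta N$. So Proposition \ref{approx}(i) gives the claim.

\emph{The case $0<|J|<\delta N$.} Put $m=\lceil2\delta N/|J|\rceil$, so that $2\delta N\leq m|J|\leq3\delta N$. For any set $J_0$ with $|J_0|\leq3\delta N$ we have
$$\sum_{i=0}^{t}|(J+pi)\cap J_0|\leq|J|\,|J_0|.$$
Hence some translate $J+pi$ meets $J_0$ in at most $|J|/16$ elements. Choose $m$ translates successively in this way. Their union $J^*$ is a set of marked indices in $\{1,\ldots,\ell^*\}$ with
$$\tfrac{15}{16}\,m|J|\leq|J^*|\leq3\delta N.$$

Let $\rho=r(\ell,J)-r(\ell,\emptyset)$. Lemma \ref{shift}(ii) and \eqref{increment} give
$$r(\ell^*,J^*)\leq d(\ell^*,\emptyset)+m\rho.$$
By \eqref{room} we have $d(\ell^*,J^*)\leq N$, so Proposition \ref{approx}(i) gives
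$$r(\ell^*,J^*)\geq d(\ell^*,\emptyset)+f|J^*|-\delta N.$$
Therefore $\rho\geq\big(\frac{15}{16}f-\frac12\big)|J|\geq(f-1)|J|$. Since $r(\ell,\emptyset)=d(\ell,\emptyset)$, this completes the proof. \hfill$\Box$

\bigskip

Over the complex numbers, the open sets of Corollary \ref{Cor} become dense.

\begin{cor}
Let $n$ be sufficiently large, and allow all invertible $2\times2$ matrices as one-qubit gates. A generic element of $PGL(2^n,\mathbb{C})$ is a circuit with $R_n$ CNOT gates, and with no fewer. The same holds with $R'_n$ invertible two-qubit gates.
\end{cor}

\begin{proof}
Complexify the product map \eqref{circuit}. By Theorems \ref{Thm1} and \ref{Thm2}, its differential is surjective at some unitary point. Its image therefore contains a Zariski open set. With fewer gates, \eqref{tangent} and its two-qubit analogue show that the image has dimension less than $N$.
\end{proof}

\begin{rem}
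The theorems apply to any coupling graph that contains a Hamiltonian cycle. They do not cover the brick wall on an open chain. Our use of Lemma \ref{shift} needs a layout that repeats, up to relabeling the qubits, after $o(\delta^{-1/2})$ gates.
\end{rem}

\end{document}
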